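# Beyond 1 − c/e: local utility mechanisms that reach the approximation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandan, Paccagnan and Marden designed local utilities with price of anarchy $1-c/e$ for resource allocation games with concave welfare functions of curvature $c$. The best centralized approximation ratio for a given welfare function is its Poisson concavity ratio $\alpha$, which is usually larger.

We give a local mechanism that attains $\alpha$ for every concave function and all no-regret play. Each resource stores one number and observes only its own load. In the original static model, we prove the guarantee $2/(7-5\alpha)$ and determine exactly when $\alpha$ is attainable. Finally, for arbitrary nonnegative set functions, a local mechanism attains the correlation gap. This raises $1-c/e$ to $1-c(1-1/d)^d$ when each resource is accessible to at most $d$ agents. Improving on $\alpha$ or on the correlation gap is NP-hard.

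## 1. Setting and results

### 1.1 Setting

There are $n$ agents and a finite set $R$ of resources. Agent $i$ chooses $a_i\in\mathcal A_i\subseteq 2^R$, and $|a|_r$ is the number of users of $r$. Welfare and utilities are
$$\mathrm{SW}(a)=\sum_r W_r(|a|_r),\qquad U_i(a)=\sum_{r\in a_i}F_r(|a|_r).$$
The designer chooses the $F_r$. Let $\mathrm{OPT}=\max_a \mathrm{SW}(a)$.

Call $W:\mathbb Z_{\ge0}\to\mathbb R$ *admissible* if it is nondecreasing and concave with $W(0)=0<W(1)$. Put
$$\Delta W(x)=W(x+1)-W(x),\qquad s=\lim_{x\to\infty}\Delta W(x),\qquad c=1-s/W(1).$$
Continuing $W$ linearly beyond $n$ changes no $n$-agent game and makes $c$ the curvature used in [1]. With $h_k(x)=\min(x,k)$ and $\eta_k=\Delta W(k-1)-\Delta W(k)\ge0$, comparing increments gives
$$W(x)=sx+\sum_{k\ge1}\eta_kh_k(x),\qquad \sum_k\eta_k=cW(1).\tag{1}$$

Let $N_\lambda$ be a Poisson variable with mean $\lambda$. Define
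$$P(\lambda)=\mathbb E\,W(N_\lambda),\qquad \alpha(W)=\min_{k\in\mathbb Z_{\ge1}}\frac{P(k)}{W(k)},\qquad e_k=\frac{k^ke^{-k}}{k!}.$$
The numbers $e_k$ decrease strictly from $1/e$ to $0$, and $\mathbb E\,h_k(N_k)=k(1-e_k)$. Since $W\ge W(k)h_k/k$, we have $1-e_k\le P(k)/W(k)\le1$, so the minimum is attained.

A *static local mechanism* chooses $F_r$ from $W_r$ and $n$ alone. Let $\gamma_n(W)$ be the best price of anarchy of such a mechanism over games with at most $n$ agents whose welfare functions are multiples of $W$. Here price of anarchy means the worst ratio of pure Nash welfare to OPT. Put $\gamma(W)=\inf_n\gamma_n(W)$.

### 1.2 Best previous results

- **Static local mechanisms.** Chandan, Paccagnan and Marden [1], extending Gairing [2], proved $\gamma(W)\ge1-c/e$. Equality holds for $(1-c)x+c\,h_1(x)$. They also determined $\gamma$ for $(1-c)x+c\,h_k(x)$. For given $W$ and $n$, a linear program computes $\gamma_n(W)$ [3]; see [4] for a recent extension to information networks.
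- **Centralized algorithms.** Barman, Fawzi and Fermé [5] achieve $\alpha(W)$ and prove matching NP-hardness when $s=0$. They observe numerically that $\gamma<\alpha$ can occur. Husić, Koh, Loho and Végh [6] show that the correlation gap is achievable for sums of monotone $M^\natural$-concave functions.
- **Cost minimization.** In congestion games, Paccagnan and Gairing [7] attain the analogue of $\alpha$ with taxes computed by a convex program over the whole instance. Static local taxes are strictly worse [8].

The authors of [1] ask how the best price of anarchy relates to the best polynomial-time ratio. The theorems below answer this question and, to my knowledge, are new.

### 1.3 New results

For admissible $W$ and $\lambda\ge0$, let $F_\lambda:\mathbb Z_{\ge1}\to\mathbb R$ be the unique solution of
$$W(x)-xF_\lambda(x)+\lambda F_\lambda(x+1)=P(\lambda)\qquad(x\ge0).\tag{2}$$
Terms $0\cdot F(0)$ are always read as zero. This is the Stein–Chen equation [9]. The same family is used for taxes in [7], with centrally computed parameters. Our point is that each resource can set its parameter by itself.

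**The mechanism.** A resource with welfare $W$ starts with $\lambda^1=0$. In round $t$ it has $x^t$ users, pays each of them $F_{\lambda^t}(x^t)$, and updates
$$\lambda^{t+1}=\Pi_{[0,n]}\Big(\lambda^t+\frac{n}{W(1)\sqrt t}\big[P'(\lambda^t)-F_{\lambda^t}(x^t+1)\big]\Big),\tag{3}$$
where $\Pi$ is projection. It knows nothing about the action sets or the other resources.

Write $U_i^t$ for the utilities in round $t$. The usual external regret is
$$\mathrm{Reg}_i=\max_{b\in\mathcal A_i}\sum_{t\le T}\big[U_i^t(b,a^t_{-i})-U_i^t(a^t)\big].$$

**Theorem 1 (one number per resource).** Let all $W_r$ be admissible and put $\alpha=\min_r\alpha(W_r)$.

(a) Under (3), every sequence of profiles satisfies
$$\frac1T\sum_{t\le T}\mathrm{SW}(a^t)\ \ge\ \alpha\,\mathrm{OPT}-\frac1T\sum_i\mathrm{Reg}_i-\frac{3n}{2\sqrt T}\sum_rW_r(1).$$

(b) Alternatively, make each resource a player in a one-shot game. It chooses $\lambda\in[0,n]$, pays its users according to $F_\lambda$, and at load $x$ receives
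$$u(\lambda,x)=P(\lambda)-\int_0^\lambda F_\mu(x+1)\,d\mu.$$
Every coarse correlated equilibrium of this game has expected welfare at least $\alpha\,\mathrm{OPT}$.

Every usable resource has $W_r(1)\le\mathrm{OPT}$. So agents running multiplicative weights reach $(\alpha-\varepsilon)\mathrm{OPT}$ in expectation after polynomially many rounds.

The next theorem stays entirely within the model of [1].

**Theorem 2 (static mechanisms).** Let $W$ be admissible.

(a) We have
$$\max\Big\{1-\frac{\sum_k\eta_ke_k}{W(1)},\ \ \frac{2}{7-5\alpha(W)}\Big\}\ \le\ \gamma(W)\ \le\ \alpha(W).$$
In particular $1-\gamma\le\frac52(1-\alpha)$. The lower bounds come from explicit mechanisms and hold for coarse correlated equilibria. If resources have different welfare functions, the smallest of their bounds applies.

(b) The constant $\frac52$ cannot be replaced by any number below $2$. For the vehicle-target function $W_p(x)=(1-(1-p)^x)/p$, we have $1-\gamma(W_p)\sim p$ and $1-\alpha(W_p)\sim p/2$ as $p\to0$.

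(c) Suppose $W$ is not linear, and let $k$ be the largest integer with $W(k)=kW(1)$. Then
$$\gamma(W)=\alpha(W)\iff s\ \ge\ \frac{P(k)}{W(k)}\,\Delta W(k).$$
In particular, when $s=0$, equality holds only for multiples of $\min(x,k)$.

By (1), the first bound in (a) strictly exceeds $1-c/e$ unless $W$ is a multiple of $(1-c)x+c\,h_1(x)$. That bound is a sharper accounting of the decomposition idea in [1]. The second bound needs a new mechanism. Part (c) shows that Theorem 1 typically beats *every* static local mechanism.

For example, take $W_{0.1}$ with no bound on the number of agents.

| Result | Guarantee |
|---|---|
| Main theorem of [1] | 0.632 |
| Theorem 2(a) | 0.892 |
| Best static local mechanism (numerical, [1, Fig. 2]) | 0.933 |
| Theorem 1 | 0.951 |

We can also drop concavity, monotonicity and symmetry. Give resource $r$ a list of $d_r$ agents containing all who can use it. Its welfare is any function $W_r:\{0,1\}^{d_r}\to\mathbb R_{\ge0}$ of its set of users.

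For such a $W$ and $y\in[0,1]^d$, let $M(y)=\mathbb E\,W(X)$ for independent bits with means $y$. Let $W^+(y)$ be the maximum of $\mathbb E\,W(X)$ over all joint laws with these means. The *correlation gap* [10, 11] is
$$\kappa(W)=\inf_yM(y)/W^+(y),\qquad 0/0:=1.$$
Let $\Lambda(W)$ be the largest absolute change in $W$ caused by flipping one bit.

**Theorem 3 (arbitrary welfare).** There is a mechanism with agent-specific payments, in which resource $r$ stores $d_r$ numbers and observes only its own users, such that every sequence of profiles satisfies
$$\frac1T\sum_{t\le T}\mathrm{SW}(a^t)\ \ge\ \min_r\kappa(W_r)\,\mathrm{OPT}-\frac1T\sum_i\mathrm{Reg}_i-\frac3{\sqrt T}\sum_rd_r\Lambda(W_r).$$
For admissible functions of curvature at most $c$ with all $d_r\le d$, the ratio is at least
$$1-c(1-1/d)^d.$$

One may always take $d=n$. So for $c>0$ this exceeds $1-c/e$ on the whole curvature class, for every number of agents.

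**Theorem 4 (optimality).** Let $\varepsilon>0$.

(a) Fix $W:\{0,1\}^d\to\mathbb R_{\ge0}$ with $\kappa(W)+\varepsilon\le1$. It is NP-hard to approximate OPT within $\kappa(W)+\varepsilon$ when every resource has welfare $W$. The same holds for every admissible $W$, with $\alpha(W)$ in place of $\kappa(W)$.

(b) For every admissible $W$ there is an instance, with all welfare functions equal to $W$, that has the following property. Let a designer choose uniformly bounded payments $F_r^t(|a|_r)$ using the whole instance, the history and unlimited computation. Then there is play that almost surely has no regret and has long-run average welfare at most $(\alpha(W)+\varepsilon)\mathrm{OPT}$.

## 2. Tools

We use the standard smoothness argument [3, 12]. Write
$$S_F(x,y)=W(x)-xF(x)+yF(x+1).$$
Let $a^*$ be optimal, and let $x_r=|a|_r$ and $y_r=|a^*|_r$. If each $F_r$ is nonincreasing, an agent deviating to $a_i^*$ earns at least $F_r(x_r+1)$ on each $r\in a_i^*$. Hence
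$$\mathrm{SW}(a)+\sum_i\big[U_i(a_i^*,a_{-i})-U_i(a)\big]\ \ge\ \sum_rS_{F_r}(x_r,y_r).\tag{4}$$

Call a nonincreasing $F$ a *$\beta$-certificate* for $W$ if $S_F(x,y)\ge\beta W(y)$ for all integers $x,y\ge0$. By (4), if every resource uses a $\beta$-certificate, then every coarse correlated equilibrium has expected welfare at least $\beta\,\mathrm{OPT}$.

**Lemma 5.** The function $P$ is concave, strictly so unless $W$ is linear, and $0\le P'\le W(1)$. The value $F_\lambda(x)$ lies in $[s,W(1)]$ and is nonincreasing in both $x$ and $\lambda$.

*Proof.* The claims about $P$ follow from $P'(\lambda)=\mathbb E\,\Delta W(N_\lambda)$ and $P''(\lambda)=\mathbb E\,\Delta^2W(N_\lambda)$.

For $F_\lambda$ we use Barbour's representation [9]. For $u\in[0,1]$, let $Z_{x,u}$ be the sum of independent $\mathrm{Bin}(x,u)$ and $\mathrm{Poisson}(\lambda(1-u))$ variables. Then
$$\frac d{du}\mathbb E\,W(Z_{x,u})=x\,\mathbb E\,\Delta W(Z_{x-1,u})-\lambda\,\mathbb E\,\Delta W(Z_{x,u}).$$
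Integrating over $[0,1]$ shows that the solution of (2) is
$$F_\lambda(x+1)=\int_0^1\mathbb E\,\Delta W(Z_{x,u})\,du.$$
Now $Z_{x,u}$ increases stochastically in $x$ and $\lambda$, while $\Delta W$ is nonincreasing with values in $[s,W(1)]$. ∎

**Lemma 6 (Zinkevich [13]).** Let $\mathcal K$ be compact and convex with diameter $D$. Suppose $\|q^t\|\le G$ and $\lambda^{t+1}=\Pi_{\mathcal K}(\lambda^t-\tau_tq^t)$, where $\lambda^1\in\mathcal K$ and $\tau_t=D/(G\sqrt t)$. Then for all $y\in\mathcal K$,
$$\sum_{t\le T}\langle\lambda^t-y,q^t\rangle\le\tfrac32DG\sqrt T.$$

*Proof.* Projection does not increase distances, so
$$\langle\lambda^t-y,q^t\rangle\le\frac{\|\lambda^t-y\|^2-\|\lambda^{t+1}-y\|^2}{2\tau_t}+\frac{\tau_tG^2}2.$$
The first terms sum to at most $D^2/(2\tau_T)$, and the second terms to at most $DG\sqrt T$. ∎

## 3. Proof of Theorem 1

By (2),
$$S_{F_\lambda}(x,y)=P(\lambda)+(y-\lambda)F_\lambda(x+1).\tag{5}$$

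**(a)** Fix a resource with optimal load $y$. Put $q^t=F_{\lambda^t}(x^t+1)-P'(\lambda^t)$, so that $|q^t|\le W(1)$ by Lemma 5. Concavity gives $P(y)\le P(\lambda^t)+(y-\lambda^t)P'(\lambda^t)$. Hence (5) yields
$$S_{F_{\lambda^t}}(x^t,y)\ge P(y)-(\lambda^t-y)q^t.$$
Rule (3) is the update of Lemma 6 with $D=n$ and $G=W(1)$. Therefore
$$\sum_{t\le T}S_{F_{\lambda^t}}(x^t,y)\ge TP(y)-\tfrac32nW(1)\sqrt T.$$
Now use $P(y)\ge\alpha W(y)$, sum over resources, and apply (4) in each round.

**(b)** Equilibria exist because the action sets are compact and the payoffs continuous. By (5),
$$S_{F_\lambda}(x,y)+u(y,x)-u(\lambda,x)=P(y)+\int_\lambda^y\big[F_\lambda(x+1)-F_\mu(x+1)\big]d\mu\ \ge\ P(y).$$
The inequality holds for either order of $\lambda$ and $y$, because $F_\mu$ is nonincreasing in $\mu$. Combining this with (4),
$$\mathrm{SW}(a)+\sum_i\big[U_i(a_i^*,a_{-i})-U_i(a)\big]+\sum_r\big[u_r(y_r,x_r)-u_r(\lambda_r,x_r)\big]\ge\alpha\,\mathrm{OPT}.$$
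Each bracket is one player's gain from a fixed deviation. At a coarse correlated equilibrium, its expectation is nonpositive. ∎

## 4. Proof of Theorem 2

### 4.1 A necessary condition

We use the following result ([3], restated as Proposition 1 in [1]). The number $1/\gamma_n(W)$ is the minimum of $\rho$ in a linear program in $(F,\rho)$ whose constraints include
$$\rho W(x)-xF(x)+yF(x+1)\ge W(y)\qquad(x,y\ge0,\ 1\le x+y\le n).$$

**Lemma 7.** There is an $F$ with $0\le F(x)\le W(x)/x$ for $x\ge1$ such that $S_F(x,y)\ge\gamma(W)W(y)$ for all $x,y\ge0$.

*Proof.* Dividing an optimal solution by $\rho$ gives a function $F^{(n)}$ that satisfies the required inequality for $x+y\le n$. The case $y=0$ gives $F^{(n)}(x)\le W(x)/x$. The case $y=1$ gives $F^{(n)}(x+1)\ge xF^{(n)}(x)-W(x)$, which inductively bounds each coordinate from below, uniformly in $n$.

Let $F$ be a pointwise limit along a subsequence. It satisfies all the inequalities, and letting $y\to\infty$ gives $F\ge0$. ∎

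This $F$ is bounded, so $\mathbb E[N_jF(N_j)]=j\,\mathbb E\,F(N_j+1)$. Thus, for every $j\ge1$,
$$P(j)=\mathbb E\,S_F(N_j,j)\ge\gamma W(j).\tag{6}$$
This proves $\gamma\le\alpha$.

### 4.2 Part (c)

Put $\beta=P(k)/W(k)$, and suppose $s\ge\beta\Delta W(k)$. We show that $F_k$, the solution of (2) with $\lambda=k$, is a $\beta$-certificate. Lemma 5 gives $s\le F_k(x+1)\le F_k(1)=P(k)/k$. By (5):

- For $y\le k$, we have $S_{F_k}(x,y)\ge yP(k)/k=\beta W(y)$.
- For $y\ge k$, we have $S_{F_k}(x,y)\ge\beta\,[W(k)+(y-k)\Delta W(k)]\ge\beta W(y)$.

Hence $\gamma\ge\beta\ge\alpha\ge\gamma$.

Conversely, suppose $\gamma=\alpha$. Let $j$ attain the minimum defining $\alpha$, and take $F$ from Lemma 7. Equality holds in (6). Since $N_j$ has full support, $S_F(x,j)=\alpha W(j)$ for every $x$. Comparing with the inequalities for $y=j\pm1$ gives
$$\alpha\Delta W(j)\le F(x+1)\le\alpha\Delta W(j-1)\qquad(x\ge0).\tag{7}$$

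The equality at $x=0$ reads $jF(1)=\alpha W(j)$. So $W(j)/j\le\Delta W(j-1)$. By concavity, $W$ is linear on $\{0,\dots,j\}$, that is, $j\le k$.

Strict concavity of $P$ makes $P(i)/W(i)=P(i)/(iW(1))$ strictly decreasing for $1\le i\le k$. Hence $j=k$ and $\alpha=\beta$. Finally, $F(x)\le W(x)/x\to s$, so (7) gives $s\ge\beta\Delta W(k)$. ∎

### 4.3 The first lower bound in (a)

By §4.2, each $h_k$ has a $(1-e_k)$-certificate $F^{[k]}$. Put $F=s+\sum_k\eta_kF^{[k]}$. By (1),
$$S_F(x,y)\ge W(y)-\sum_k\eta_ke_kh_k(y).$$
Let a random index $K$ equal $k$ with probability $\eta_k/W(1)$, and $\infty$ with probability $s/W(1)$. Set $e_\infty=0$ and $h_\infty(y)=y$. Since $e_k$ decreases and $h_k(y)$ is nondecreasing in $k$, Chebyshev's association inequality gives $\mathbb E[e_Kh_K(y)]\le\mathbb E[e_K]\,\mathbb E[h_K(y)]$. That is,
$$\sum_k\eta_ke_kh_k(y)\le\frac{\sum_k\eta_ke_k}{W(1)}\,W(y).$$
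So $F$ is the required certificate. ∎

### 4.4 The second lower bound in (a)

The idea is to charge the equilibrium loss to the Jensen gap $W-P$, evaluated at the equilibrium load. We need one estimate, proved in the Appendix.

**Lemma 8.** For an integer $k\ge1$, let $N\sim\mathrm{Poisson}(k)$ and $\Gamma\sim\mathrm{Gamma}(k,1)$ be independent. Then $\mathbb E|N-\Gamma|\ge2.8\,ke_k$.

Fix $k$, and for real $x\ge0$ put $L_k(x)=h_k(x)-\mathbb E\,h_k(N_x)\ge0$. Since
$$\frac d{dx}\mathbb E\,h_k(N_x)=\Pr(N_x<k)=\Pr(\Gamma>x),$$
we have $\mathbb E\,h_k(N_x)=\mathbb E\min(x,\Gamma)$. Also $L_k(0)=0$, and $L_k$ increases on $[0,k]$ and decreases on $[k,\infty)$. By Lemma 8,
$$\mathbb E\,L_k(N)=k(1-e_k)-\mathbb E\min(N,\Gamma)=\tfrac12\mathbb E|N-\Gamma|-ke_k\ge\tfrac25ke_k.$$

Put $C_k=ke_k/\mathbb E\,L_k(N)\le\frac52$ and $w=C_kL_k$. Then
$$\mathbb E\,[h_k(N)+w(N)]=k.\tag{8}$$
Define $G_k$ recursively by
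$$h_k(x)+w(x)-xG_k(x)+kG_k(x+1)=k\qquad(x\ge0).\tag{9}$$

**Claim.** $G_k$ is nonincreasing with values in $[0,1]$.

Put $H=1-G_k$. Then $H(1)=0$ and $kH(x+1)=xH(x)+w(x)$ for $1\le x\le k$. Since $w$ increases on this range, induction shows that $H$ is nonnegative and nondecreasing on $\{1,\dots,k+1\}$.

For the remaining range, let $\pi(x)=\Pr(N=x)$, so that $k\pi(x)=(x+1)\pi(x+1)$. Multiply (9) by $\pi(x)$, telescope, and use (8). For $x\ge k$ this gives $x\pi(x)G_k(x)=\sum_{j\ge x}\pi(j)w(j)$, or
$$G_k(x)=\sum_{j\ge0}\frac{k^j\,w(x+j)}{x(x+1)\cdots(x+j)}.$$
Every term is nonnegative and nonincreasing in $x\ge k$. This proves the claim.

By the claim and (9), for all $x,y\ge0$,
$$h_k(x)+\tfrac52L_k(x)-xG_k(x)+yG_k(x+1)\ \ge\ k+(y-k)G_k(x+1)\ \ge\ h_k(y).$$
Put $F=s+\sum_k\eta_kG_k$. By (1), $\sum_k\eta_kL_k(x)=W(x)-P(x)\le(1-\alpha)W(x)$ at every integer $x$. Summing with weights $\eta_k$ therefore gives
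$$\rho W(x)-xF(x)+yF(x+1)\ge W(y),\qquad \rho=1+\tfrac52(1-\alpha)=\tfrac{7-5\alpha}2.$$
So $F/\rho$ is a $(1/\rho)$-certificate. ∎

As in [1], both mechanisms are linear combinations of tables that do not depend on $W$. If $W$ is continued linearly beyond $n$, only the indices $k<n$ occur.

### 4.5 Part (b)

Write $W=W_p$. Here $P(k)=(1-e^{-pk})/p$, so
$$\frac{P(k)}{W(k)}=\frac{1-e^{-p}}p\cdot\frac{\sum_{j=0}^{k-1}e^{-pj}}{\sum_{j=0}^{k-1}(1-p)^j}.$$
Hence $\alpha=(1-e^{-p})/p=1-p/2+O(p^2)$, as in [5].

*Lower bound on $\gamma$.* Take $F(x)=\Delta W(x-1)=(1-p)^{x-1}$. For $x\ge1$, put $b=W(x)-xF(x)\ge0$. By concavity,
$$S_F(x,y)=b+(1-p)yF(x)\ge(1-p)\big(b+yF(x)\big)\ge(1-p)W(y).$$
Also $S_F(0,y)=y\ge W(y)$. Thus $\gamma\ge1-p$.

*Upper bound on $\gamma$.* Fix $m\ge1$ and put $\theta=m/(m+1)$. Let $\Pr(X=x)=(1-\theta)\theta^x$ for $x\ge0$. Let $Y$ be $\theta(X+1)$, rounded randomly and without bias to an adjacent integer.

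For bounded $F$, shifting the summation index gives $\mathbb E[YF(X+1)]=\mathbb E[XF(X)]$. So Lemma 7 gives $\gamma\le\mathbb E\,W(X)/\mathbb E\,W(Y)$. Both variables have mean $m$, and
$$\operatorname{Var}X-\operatorname{Var}Y\ge(1-\theta^2)m(m+1)-\tfrac14\ge2m-\tfrac54.$$
Since $0\le W(x)-x+p\binom x2\le p^2\binom x3$, it follows that
$$\gamma\le1-p\Big(1-\frac5{8m}\Big)+O_m(p^2).$$
Let $p\to0$ and then $m\to\infty$. ∎

## 5. Proof of Theorem 3

Fix a resource and drop its index. Assume $\Lambda>0$, since a constant $W$ needs no payments. Put $g=\kappa W^+$. Then $g$ is concave, $g\le M$, and $g=\kappa W$ on $\{0,1\}^d$.

One marginal of a distribution can be changed by $\delta$ by flipping that bit on an event of probability $|\delta|$. Hence $g$ is $\Lambda$-Lipschitz in the $\ell_1$ norm. It therefore has a supergradient $v(\lambda)$ with $\|v(\lambda)\|_\infty\le\Lambda$ at every point of the cube; at the boundary, take limits from the interior.

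The resource stores $\lambda\in[0,1]^d$, initially $0$. When its user vector is $x$, it pays user $i$
$$f_i(\lambda,x)=\int_0^1\partial_iM\big(\lambda+u(x-\lambda)\big)\,du.$$
These are Aumann–Shapley prices [14] measured from the baseline $\lambda$. The resource then updates
$$\lambda^{t+1}=\Pi_{[0,1]^d}\Big(\lambda^t-\frac{q^t}{2\Lambda\sqrt t}\Big),\qquad q^t=f(\lambda^t,x^t)-v(\lambda^t).$$

Since $M$ is multilinear, $|f_i|\le\Lambda$ and $f_i$ does not depend on $x_i$. If $y_r$ is the user vector of $r$ under $a^*$, it follows that
$$\mathrm{SW}(a)+\sum_i\big[U_i(a_i^*,a_{-i})-U_i(a)\big]=\sum_r\big[W_r(x_r)+\langle y_r-x_r,f_r\rangle\big].\tag{10}$$
The fundamental theorem of calculus gives $W(x)-M(\lambda)=\langle x-\lambda,f\rangle$. Hence
$$\begin{aligned}W(x)+\langle y-x,f\rangle&=M(\lambda)+\langle y-\lambda,f\rangle\\&\ge g(\lambda)+\langle y-\lambda,f\rangle\\&\ge\kappa W(y)-\langle\lambda-y,f-v(\lambda)\rangle.\end{aligned}$$
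Apply Lemma 6 with $D=\sqrt d$ and $G=2\Lambda\sqrt d$. The last inner products sum over $T$ rounds to at most $3d\Lambda\sqrt T$. Summing (10) over the rounds proves the main inequality.

**The curvature bound.** Let the welfare be an admissible function $W$ of the number of users, extended to real arguments by (1). For $y\in[0,1]^d$, put $m=\sum_iy_i$. Jensen's inequality gives $W^+(y)\le W(m)$.

Let $X$ be a sum of independent bits with means $y_i$, and put $\theta=(1-1/d)^d$. For integers $x\ge0$ we have $h_k(x)\ge k\,[1-(1-1/k)^x]$. Therefore
$$\mathbb E\,h_k(X)\ge k\Big[1-\prod_i\Big(1-\frac{y_i}k\Big)\Big]\ge k\Big[1-\Big(1-\frac m{kd}\Big)^d\Big]\ge(1-\theta)h_k(m).$$
The second step is the AM–GM inequality. The third holds because $z\mapsto1-(1-z/d)^d$ is concave and increasing on $[0,d]$.

By (1) and $sm=(1-c)W(1)m\ge(1-c)W(m)$,
$$M(y)\ge W(m)-\theta\,[W(m)-sm]\ge(1-c\theta)W(m).$$
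So $\kappa\ge1-c\theta$. Since $\theta$ increases with $d$, the bound also covers $d_r<d$. ∎

The bound is exact for $(1-c)x+c\,h_1(x)$, as the point $y=(1/d,\dots,1/d)$ shows. To attain it one may use $g(y)=(1-c\theta)W(\sum_iy_i)$, and a round then takes a number of arithmetic operations polynomial in $d$. For general $W$, given $\kappa$, the cost is polynomial in the size of the table of $W$.

## 6. Proof of Theorem 4

**(a)** We follow Feige's method [15], as developed in [5], using a product-space gadget. The starting point is the following statement from Section 3 of [5].

> For every integer $d\ge2$ and $\delta>0$ there is a constant $K$ for which the following is NP-hard. The input is a $d$-uniform hypergraph $(V,E)$ with maps $\pi_{e,v}:[L]\to[K]$ for $v\in e$. One must distinguish two cases.
>
> YES: some labeling $\sigma:V\to[L]$ makes the $d$ values $\pi_{e,v}(\sigma(v))$ equal on every edge.
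>
> NO: for every labeling, these values are pairwise distinct on at least a $1-\delta$ fraction of the edges.

Since $\kappa<1$, we have $d\ge2$. Choose a distribution $\mu$ on $\{0,1\}^d$ with mean $y$ such that $m=\mathbb E_\mu W>0$ and $M(y)<(\kappa+\varepsilon/2)m$. By continuity, we may take $\mu$ uniform on a finite multiset $\Omega$. Choose $\delta$ with $\delta\max W<\varepsilon m/2$.

The agents are the vertices, and their actions correspond to labels. The resources are the pairs $(e,\omega)\in E\times\Omega^K$, each with welfare $W$ on the agents of $e=(v_1,\dots,v_d)$. Agent $v_j$ with label $\ell$ uses $(e,\omega)$ exactly when bit $j$ of $\omega_{\pi_{e,v_j}(\ell)}$ is $1$. The construction has polynomial size.

Fix a labeling and an edge, and draw $\omega$ uniformly.

- If the projected labels are all equal, the user vector has law $\mu$.
- If they are pairwise distinct, its bits are independent with means $y$.

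So the optimal welfare per resource is at least $m$ in the YES case. In the NO case it is at most $M(y)+\delta\max W<(\kappa+\varepsilon)m$.

For admissible $W$, let $k$ attain $\alpha(W)$ and restrict $W$ to $d\ge k$ agents. At $y=(k/d,\dots,k/d)$, a uniform $k$-subset shows $W^+(y)\ge W(k)$. Meanwhile $M(y)=\mathbb E\,W(\mathrm{Bin}(d,k/d))\to P(k)$ as $d\to\infty$, since $W$ grows at most linearly. For large $d$ the restriction has $\kappa\le\alpha+\varepsilon/2$, and the first claim applies.

**(b)** With the same $k$, take $m$ identical resources and $n=km$ agents, each of whom chooses any one resource. Then $\mathrm{OPT}\ge mW(k)$.

Whatever the payments, each round's game is symmetric in the agents. By Nash's theorem it has a symmetric mixed equilibrium $(q_r)_r$. Let the agents play it independently. Each fixed deviation then has nonpositive conditional expected gain.

The map $q\mapsto\mathbb E\,W(\mathrm{Bin}(n,q))$ is concave. So the conditional expected welfare is
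$$\sum_r\mathbb E\,W(\mathrm{Bin}(n,q_r))\le m\,\mathbb E\,W(\mathrm{Bin}(km,1/m))\le(\alpha+\varepsilon)\,mW(k)$$
for large $m$. The strong law for bounded martingale differences gives both almost-sure statements. ∎

## 7. Scope

Theorem 2 uses exactly the model of [1]. Theorems 1 and 3 keep the agents' actions and the locality of the mechanism, but give each resource a state or an action. Theorem 2(c) shows that some such change is necessary to reach $\alpha$. State variables have been used in utility design before, for other purposes [16].

The dynamic guarantees concern time averages, not the last round. The game in Theorem 1(b) is not claimed to have a pure equilibrium. The best constant in $1-\gamma\le C(1-\alpha)$ lies in $[2,\frac52]$, and I have not determined it.

## Appendix: proof of Lemma 8

The means agree, so $\mathbb E|N-\Gamma|=2\,\mathbb E(\Gamma-N)_+$. For $x\ge0$, the value $\mathbb E(\Gamma-x)_+$ is $e^{-x}$ when $k=1$ and $(2+x)e^{-x}$ when $k=2$. In these two cases $\mathbb E|N-\Gamma|/(ke_k)$ equals, respectively,
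$$2e^{1/e}>2.88\qquad\text{and}\qquad(1+1/e)\,e^{2/e}>2.85.$$

Now let $k\ge3$, and let $N',\Gamma'$ be independent copies. With $\Phi$ denoting distribution functions, the energy-distance identity states
$$2\,\mathbb E|N-\Gamma|-\mathbb E|N-N'|-\mathbb E|\Gamma-\Gamma'|=2\int(\Phi_N-\Phi_\Gamma)^2\ge0.\tag{11}$$
It follows by integrating $\Pr(A\le t<B)+\Pr(B\le t<A)$ over $t$ for each of the three pairs. We also use Robbins' bounds [17]:
$$j!=\sqrt{2\pi j}\,(j/e)^je^{r_j},\qquad\frac1{12j+1}<r_j<\frac1{12j}.$$

*The Gamma term.* The variable $B=\Gamma/(\Gamma+\Gamma')$ is $\mathrm{Beta}(k,k)$ and independent of $\Gamma+\Gamma'$. Direct integration gives $\mathbb E|2B-1|=\binom{2k}k4^{-k}$. Hence
$$\mathbb E|\Gamma-\Gamma'|=2k\binom{2k}k4^{-k}=2\sqrt{k/\pi}\;e^{r_{2k}-2r_k}\ge2\sqrt{k/\pi}\,\Big(1-\frac{0.126}k\Big).$$
Here we used $r_{2k}-2r_k>(\frac3{73}-\frac16)/k$ for $k\ge3$.

*The Poisson term.* For integers $j$, Fejér's formula is $|j|=\frac1\pi\int_0^\pi\frac{1-\cos jt}{1-\cos t}\,dt$. Take expectations, integrate by parts, and substitute $u=\sin(t/2)$:
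$$\mathbb E|N-N'|=\frac1\pi\int_0^\pi\frac{1-e^{-2k(1-\cos t)}}{1-\cos t}\,dt=\frac{8k}\pi\int_0^1\sqrt{1-u^2}\;e^{-4ku^2}du.$$
For all $u\ge0$ we have $\sqrt{(1-u^2)_+}\ge1-u^2/2-u^4/2$. Integrating this bound over $[0,\infty)$ gives
$$\mathbb E|N-N'|\ge2\sqrt{k/\pi}\,\Big(1-\frac1{16k}-\frac3{128k^2}\Big)\ge2\sqrt{k/\pi}\,\Big(1-\frac{0.071}k\Big).$$

*Conclusion.* By (11), $\mathbb E|N-\Gamma|\ge2\sqrt{k/\pi}\,(1-0.1/k)$. Also $ke_k=\sqrt{k/(2\pi)}\,e^{-r_k}$ with $r_k>0.08/k$. For $k\ge3$, therefore,
$$\frac{\mathbb E|N-\Gamma|}{ke_k}\ge2\sqrt2\,\Big(1-\frac{0.1}k\Big)\Big(1+\frac{0.08}k\Big)\ge2\sqrt2\cdot0.992>2.8.\qquad∎$$

## References

1. R. Chandan, D. Paccagnan, J. R. Marden. Tractable mechanisms for computing near-optimal utility functions. AAMAS 2021; arXiv:2102.04542.
2. M. Gairing. Covering games: approximation through non-cooperation. WINE 2009.
3. R. Chandan, D. Paccagnan, J. R. Marden. When smoothness is not enough. CDC 2019. See also Paccagnan, Chandan, Marden, arXiv:1807.01333.
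4. V. Singh, P. N. Brown. Deriving the pure price of anarchy for networked resource allocation games. arXiv:2609.12077.
5. S. Barman, O. Fawzi, P. Fermé. Tight approximation guarantees for concave coverage problems. STACS 2021; arXiv:2010.00970.
6. E. Husić, Z. K. Koh, G. Loho, L. A. Végh. On the correlation gap of matroids. IPCO 2023; arXiv:2209.09896.
7. D. Paccagnan, M. Gairing. In congestion games, taxes achieve optimal approximation. EC 2021; arXiv:2105.07480.
8. D. Paccagnan, R. Chandan, B. L. Ferguson, J. R. Marden. Optimal taxes in atomic congestion games. arXiv:1911.09806.
9. L. H. Y. Chen. Poisson approximation for dependent trials. Ann. Probab., 1975. A. D. Barbour. Stein's method and Poisson process convergence. J. Appl. Probab., 1988.
10. G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a submodular set function subject to a matroid constraint. IPCO 2007.
11. S. Agrawal, Y. Ding, A. Saberi, Y. Ye. Price of correlations in stochastic optimization. Oper. Res., 2012.
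12. T. Roughgarden. Intrinsic robustness of the price of anarchy. J. ACM, 2015.
13. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
14. R. J. Aumann, L. S. Shapley. *Values of Non-Atomic Games*. Princeton, 1974.
15. U. Feige. A threshold of ln n for approximating set cover. J. ACM, 1998.
16. J. R. Marden. State based potential games. Automatica, 2012.
17. H. Robbins. A remark on Stirling's formula. Amer. Math. Monthly, 1955.
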